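\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,dsfont}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[onehalfspacing]{setspace}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathds{1}}
\newcommand{\cov}{\mathrm{Cov}}
\def\d{\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Negatively associated joint mixes with given marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
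\maketitle

\begin{abstract}
Random variables that add up to a constant form a joint mix. Koike, Lin and Wang determined when Gaussian marginals admit a negatively associated joint mix, and asked for general conditions beyond the Gaussian case. We prove that every symmetric unimodal distribution is the marginal of an exchangeable, negatively associated joint mix in every dimension $n\ge2$. No moment or smoothness condition is needed, and the result covers all marginals of elliptical distributions of dimension at least three. We also give three criteria for heterogeneous marginals. Student $t$ marginals with $\alpha\ge1$ degrees of freedom and scales $\sigma_i$ admit a negatively associated joint mix if and only if $2\max_i\sigma_i^\alpha\le\sum_i\sigma_i^\alpha$. For log-concave marginals, not necessarily symmetric, a condition on curvature is sufficient, and it is sharp in the Gaussian case. For integer-valued marginals, the existence of a strongly Rayleigh joint mix is equivalent to Horn's eigenvalue inequalities.
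\medskip\\
\noindent\emph{Keywords:} Joint mixability; negative association; unimodality; antithetic sampling; Horn inequalities\\
\emph{MSC 2020}: Primary: 60E15; Secondary: 62H05, 60E07, 15A42
\end{abstract}

\section{Introduction}\label{sec:intro}

In risk aggregation and in simulation, one often prescribes the distributions of several random variables and looks for a dependence structure under which their fluctuations cancel. There are two established ways to express this aim; see \cite{PW15} for a survey. The first asks for a constant sum, and leads to complete and joint mixability \citep{WW11,WPY13}. The second asks that increasing functions of disjoint groups of variables be negatively correlated, and leads to negative association (NA; \citealp{AS81,JP83}). A vector with both properties has a riskless total, while each partial sum of increasing transforms of its components is smaller in convex order than under independence \citep{S00}. The same combination is sought in antithetic sampling \citep{CM05}.

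A constant sum alone can be achieved for broad classes of marginals. \cite{RU02} proved that every symmetric unimodal distribution is completely mixable in every dimension, and \cite{WW11,WW16} treated monotone densities and elliptical marginals. Far less is known when NA is also required. The available examples belong to particular families: permutation, multinomial and Dirichlet distributions and other log-concave product measures conditioned on their sum \citep{JP83}, uniform marginals \citep{CM05}, and Bernoulli marginals \citep{CMMS25}.

\cite{KLW24} began a systematic study of the problem. They proved that Gaussian marginals with standard deviations $\sigma_1,\dots,\sigma_n$ support an NA joint mix if and only if
\begin{equation}\label{eq:gauss}
2\max_{i}\sigma_i^2\le\sum_{i=1}^n\sigma_i^2 .
\end{equation}
They also proved that no other elliptical family contains NA joint mixes of all dimensions. The second open question of their paper asks for general conditions under which non-Gaussian marginals support an NA joint mix, and notes that the answer is unknown even for elliptical marginals and a fixed $n\ge3$.

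Our main result, Theorem \ref{th:main}, is that the theorem of \cite{RU02} remains true with NA added: every symmetric unimodal distribution supports an exchangeable NA joint mix in every dimension. Thus the obstruction found by \cite{KLW24} comes from requiring an elliptical joint law, and it disappears when only the marginals are prescribed. The core of the proof is a new construction in dimension three. A fixed point argument produces two independent random variables such that they and their difference together reproduce the given marginal, and a random sign and permutation then give an NA vector.

For heterogeneous marginals we extend \eqref{eq:gauss} in three directions. For Student $t$ and stable marginals the exact criterion is \eqref{eq:gauss} with the exponent $2$ replaced by the tail index (Theorem \ref{th:t}). For log-concave marginals it suffices that a version of \eqref{eq:gauss} hold for bounds on the curvature (Theorem \ref{th:curv}). For integer-valued marginals and the stronger notion of strongly Rayleigh dependence, the question is equivalent to Horn's problem on sums of Hermitian matrices (Theorem \ref{th:horn}). We do not characterize all tuples that support an NA joint mix; no explicit characterization is known even without the NA requirement.

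Section \ref{sec:notions} fixes the terminology. Section \ref{sec:identical} contains the main result and its construction, and Section \ref{sec:hetero} deals with heterogeneous marginals. Section \ref{sec:conclusion} lists open problems. Proofs are collected in Appendix \ref{sec:proofs}.

\section{Joint mixes and negative association}\label{sec:notions}

We write $[n]=\{1,\dots,n\}$ and $\mathbf X_A=(X_i)_{i\in A}$ for $A\subseteq[n]$. The words increasing and decreasing are used in the weak sense, and $\le_{\rm st}$ is the usual stochastic order.

\begin{definition}
Let $\mathbf X=(X_1,\dots,X_n)$ be a random vector.
\begin{enumerate}[(i)]
\item $\mathbf X$ is a \emph{joint mix} if $X_1+\dots+X_n$ is almost surely (a.s.) constant.
\item $\mathbf X$ is \emph{NA} if $\cov(f(\mathbf X_A),g(\mathbf X_B))\le0$ for all disjoint $A,B\subseteq[n]$ and all bounded increasing measurable $f,g$.
\item $\mathbf X$ is \emph{negative orthant dependent (NOD)} if $\p(\mathbf X\le\mathbf t)\le\prod_i\p(X_i\le t_i)$ and $\p(\mathbf X>\mathbf t)\le\prod_i\p(X_i>t_i)$ for all $\mathbf t\in\R^n$.
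\end{enumerate}
A tuple $(F_1,\dots,F_n)$ \emph{supports} $\mathbf X$ if $X_i\sim F_i$ for all $i$. If all $F_i$ equal $F$, we say that $F$ supports $\mathbf X$.
\end{definition}

NA implies NOD, which implies non-positive pairwise correlations when these exist. We use the following standard facts. The first three are in \cite{JP83}; for the last, see \citet[Chapter 1]{BS07}.
\begin{enumerate}[(F1)]
\item The pair $(Y,-Y)$ is NA for any random variable $Y$. So is a uniformly random permutation of a fixed vector.
\item Concatenations and sums of independent NA vectors are NA, and so are increasing functions of disjoint groups of components of an NA vector.
\item Independent random variables with log-concave densities are NA conditionally on their sum.
\item Weak limits of NA vectors are NA.
\end{enumerate}

A distribution is \emph{symmetric unimodal} if it is the law of $\mu+RU$, where $\mu\in\R$, $R\ge0$, and $U$ is uniform on $[-1,1]$ and independent of $R$. Equivalently, it consists of a possible atom at $\mu$ and a density that is a decreasing function of $|x-\mu|$.

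\section{Identical marginals}\label{sec:identical}

\subsection{The main result}

\begin{theorem}\label{th:main}
Every symmetric unimodal distribution supports an exchangeable NA joint mix of dimension $n$, for every $n\ge2$.
\end{theorem}

Symmetry is necessary for $n=2$. Unimodality cannot be omitted, since the uniform distribution on $\{-1,1\}$ supports no joint mix of odd dimension.

\begin{corollary}\label{cor:main}
\begin{enumerate}[(a)]
\item A unimodal distribution supports NA joint mixes of all dimensions $n\ge2$ if and only if it is symmetric.
\item Each univariate marginal of an elliptical distribution of dimension at least three supports exchangeable NA joint mixes of all dimensions $n\ge 2$.
\item If $F$ is symmetric unimodal with finite variance, then the minimum of $\max_{K\subseteq[n]}\E[(\sum_{i\in K}X_i)^2]$ subject to $X_i\sim F$, $i\in[n]$, is attained by an NA joint mix.
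\end{enumerate}
\end{corollary}

Part (c) concerns the optimal transport problem under uncertainty of \cite{KLW24}. They obtained optimizers with negative correlations for all completely mixable marginals, and NA optimizers for Gaussian marginals.

\subsection{Dimension three}

The usual way to mix the law of $RU$ is to multiply a joint mix of uniform variables by the common factor $R$. This can destroy negative dependence, because a large value of $R$ may make several components large and positive together. We instead construct a triple in which the component of largest absolute value is independent of a second component, which stays in the central part of the distribution.

\begin{lemma}\label{lem:fixed}
Let $\varphi:[0,\infty)\to[0,\infty)$ be bounded and decreasing, with bounded support and integral $3$. There exist $c>0$ and independent random variables $V$ and $Z$, with densities $v$ and $k$, such that
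\begin{enumerate}[(i)]
\item $0\le Z\le c\le V$, and $k$ is decreasing on $[0,\infty)$;
\item $v+k+w=\varphi$ almost everywhere (a.e.) on $[0,\infty)$, where $w$ is the density of $W=V-Z$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:triple}
Let $V,Z,W$ be as in Lemma \ref{lem:fixed}. Multiply $(V,-Z,-W)$ by a uniformly random sign and apply a uniformly random permutation, both chosen independently of each other and of $(V,Z)$. The resulting vector is an exchangeable NA joint mix with marginal density $x\mapsto\varphi(|x|)/6$.
\end{proposition}

The vector $(V,-Z,-W)$ is NA, since it consists of two independent variables and the negative of their sum. However, mixtures of NA vectors need not be NA, and Proposition \ref{prop:triple} rests on quantitative consequences of the identity $v+k+w=\varphi$, given in Lemma \ref{lem:est} in the appendix.

\subsection{Higher dimensions}

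Independent pairs $(Y,-Y)$ and at most one triple already give an NA joint mix of any dimension. To make it exchangeable, we draw the pairs and the triple from different quantile strata and use the next lemma. Its proof follows the conditioning argument used for Latin hypercube sampling by \cite{CM05}.

\begin{lemma}\label{lem:sym}
Let $\mathbf Y$ be NA, and let $I_1,\dots,I_m$ be a partition of $[n]$. Suppose that $Y_i\le Y_j$ a.s.\ whenever $i\in I_a$, $j\in I_b$ and $a<b$, and that the law of $\mathbf Y$ is invariant under permutations within each $I_a$. Then an independent, uniformly random permutation of $\mathbf Y$ is NA.
\end{lemma}

\begin{remark}
The proof of Theorem \ref{th:main} uses unimodality only for odd $n$, and then only for the part of $F$ between the quantile levels $1/2\pm3/(2n)$. Hence a symmetric distribution that is unimodal on some interval of positive probability around its center supports exchangeable NA joint mixes of all large dimensions, whatever its shape elsewhere.
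\end{remark}

\section{Heterogeneous marginals}\label{sec:hetero}

Condition \eqref{eq:gauss} is necessary for an NOD joint mix whenever the marginals have finite standard deviations $\sigma_i$ \citep[Proposition 3]{KLW24}. This section gives conditions that are sufficient.

\subsection{Student $t$ and stable marginals}

An infinitely divisible law that is symmetric about $0$ has characteristic function
$$t\mapsto\exp\Big(-\frac{s^2t^2}2-\int_\R(1-\cos tx)\,\Pi(\d x)\Big),$$
where $s^2$ is its Gaussian variance and $\Pi$ is its symmetric L\'evy measure. For such laws one can build NA joint mixes from independent transfers between pairs of components. That jumps of this kind produce NA is known; see \cite{HPS98}.

\begin{proposition}\label{prop:id}
Let $F_1,\dots,F_n$ be symmetric and infinitely divisible, with Gaussian variances $s_i^2$ and L\'evy measures $\Pi_i$. If $s_i^2\le\sum_{j\ne i}s_j^2$ and $\Pi_i\le\sum_{j\ne i}\Pi_j$ for all $i\in[n]$, then $(F_1,\dots,F_n)$ supports an NA joint mix.
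\end{proposition}

For two of the main non-Gaussian elliptical families, this condition turns out to be necessary too, even among couplings that are not infinitely divisible.

\begin{theorem}\label{th:t}
Let $T$ be Student $t$ distributed with $\alpha\ge1$ degrees of freedom, or symmetric $\alpha$-stable with $\alpha\in(0,2)$. Let $F_i$ be the law of $\mu_i+\sigma_iT$, where $\mu_i\in\R$ and $\sigma_i>0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(F_1,\dots,F_n)$ supports an NA joint mix;
\item $(F_1,\dots,F_n)$ supports an NOD joint mix;
\item $2\max_{i\in[n]}\sigma_i^\alpha\le\sum_{i\in[n]}\sigma_i^\alpha$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $t$ marginals with four degrees of freedom and scales $(1,1,1.3)$. Since $1.3^2\le2$, they support a joint mix with negative correlations \citep[Proposition 7]{KLW24}. Since $1.3^4>2$, they support no NOD joint mix. More generally, (iii) holds for all $\alpha$ exactly when the largest scale occurs at least twice. Thus the Gaussian criterion \eqref{eq:gauss} is not the limit of the $t$ criterion as $\alpha\to\infty$.
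\end{example}

\subsection{Log-concave marginals}

The next result needs neither symmetry nor a common shape of the marginals.

\begin{theorem}\label{th:curv}
For $i\in[n]$, let $F_i$ have density $e^{-\Phi_i}$, where $\Phi_i\in C^2(\R)$ and $b_i^{-2}\le\Phi_i''\le a_i^{-2}$ for some $0<a_i\le b_i<\infty$. If
\begin{equation}\label{eq:curv}
b_i^2\le\sum_{j\ne i}a_j^2\qquad\mbox{for all }i\in[n],
\end{equation}
then $(F_1,\dots,F_n)$ supports an NA joint mix.
\end{theorem}

For Gaussian marginals we may take $a_i=b_i=\sigma_i$, and \eqref{eq:curv} becomes the necessary condition \eqref{eq:gauss}. For identical marginals it reads $n\ge1+b^2/a^2$. The proof looks for a joint mix whose density on the hyperplane is a product of univariate log-concave functions. The idea of propagating curvature bounds through such equations comes from two-marginal entropic transport \citep{FGP20,CP23}.

\subsection{Integer-valued marginals}

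A bounded random vector $\mathbf X$ with non-negative integer components is \emph{strongly Rayleigh} if $\E[z_1^{X_1}\cdots z_n^{X_n}]\ne0$ whenever all $z_i$ have positive imaginary part. Such a vector consists of block sums of a binary strongly Rayleigh vector and is therefore NA \citep[Section 4]{BBL09}. For this notion the marginal problem has a complete answer.

\begin{theorem}\label{th:horn}
Let $F_1,\dots,F_n$ be finitely supported distributions on $\{0,1,\dots\}$ whose means add up to a positive integer $d$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(F_1,\dots,F_n)$ supports a strongly Rayleigh joint mix;
\item each $F_i$ is the law of a sum of $d$ independent Bernoulli variables with parameters $\lambda_{i1},\dots,\lambda_{id}\in[0,1]$, and there are Hermitian $d\times d$ matrices $A_i$ with eigenvalues $\lambda_{i1},\dots,\lambda_{id}$ such that $A_1+\dots+A_n$ is the identity.
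\end{enumerate}
\end{theorem}

By \cite{K98} and \cite{KT99}, the matrices in (ii) exist if and only if the ordered numbers $\lambda_{ik}$ satisfy an explicit finite system of linear inequalities, the Horn inequalities; see \cite{F00}. The algebra behind Theorem \ref{th:horn} is not new. The link between Horn's problem and determinantal representations appears in \cite{G04} and \cite{Sp05}, and the joint mixes we use are block counts of determinantal measures \citep{L03}. What the theorem adds is that these tools solve the marginal problem exactly. The case of Bernoulli marginals, treated by \cite{CMMS25}, corresponds to matrices of rank one.

\section{Conclusion}\label{sec:conclusion}

For identical symmetric unimodal marginals, NA can be added to a constant sum at no cost, in every dimension and together with exchangeability. For heterogeneous marginals it does impose restrictions, and these can depend on the tails and not only on the variances. The following questions remain open.
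\begin{enumerate}
\item Let $T_1,\dots,T_n$ be independent copies of a centered, integrable, symmetric unimodal variable, and let $\sigma_n$ be the largest of the scales $\sigma_i$. By \cite{S00}, an NA joint mix with the marginals of $(\sigma_1T_1,\dots,\sigma_nT_n)$ can exist only if $\sigma_nT_n$ is smaller than $\sum_{i<n}\sigma_iT_i$ in convex order. Is this condition sufficient?
\item Which monotone densities support an NA joint mix of a given dimension?
\item Does every distribution that supports an NA joint mix also support an exchangeable one of the same dimension? This was asked by \cite{KLW24}, and Theorem \ref{th:main} answers it only for symmetric unimodal distributions.
\end{enumerate}

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:identical}}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
Let $\mathcal W$ be the set of $w\in L^1[0,\infty)$ with $0\le w\le\varphi$ and $\int w=1$. It is closed and convex, and it contains $\varphi/3$. For $w\in\mathcal W$, the function $h=\varphi-w$ has integral $2$. Let $c>0$ be the smallest number with $\int_0^ch=1$, and set
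$$k=h\id_{[0,c]},\qquad v=h\id_{(c,\infty)}.$$
Let $k^*$ be the decreasing rearrangement of $k$, which vanishes outside $[0,c]$. Define
$$(\Gamma w)(s)=\int_0^cv(s+z)k^*(z)\,\d z .$$
This is the density of $V-Z$ for independent $V\sim v$ and $Z\sim k^*$. It vanishes on $(-\infty,0)$ because $Z\le c\le V$. For $s\ge0$ we have $v(s+z)\le\varphi(s+z)\le\varphi(s)$, so $\Gamma w\le\varphi$. Hence $\Gamma$ maps $\mathcal W$ into itself.

The map $\Gamma$ is continuous in $L^1$. Indeed, take $w,\tilde w\in\mathcal W$ with $c\le\tilde c$. Then $\int_c^{\tilde c}\tilde h=\int_0^c(h-\tilde h)$, which gives $\|k-\tilde k\|_1\le2\|w-\tilde w\|_1$. Moreover $v=h-k$, decreasing rearrangement is a contraction in $L^1$, and convolution is continuous. The functions $\Gamma w$ have a common bounded support and total variation at most $2\sup\varphi$, so they form a relatively compact subset of $L^1$. Schauder's theorem gives a fixed point $w=\Gamma w$.

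For this fixed point,
\begin{equation}\label{eq:w}
w(s)=\int_c^\infty v(y)k^*(y-s)\,\d y\quad\mbox{is increasing in }s\in[0,c],
\end{equation}
because $y-s\ge0$ in the integral. Therefore $k=\varphi-w$ is decreasing on $[0,c]$, and $k=k^*$ a.e. Both (i) and (ii) follow.
\end{proof}

The next lemma gathers the estimates needed for Proposition \ref{prop:triple}. We write $G(s)=\p(V>s)$.

\begin{lemma}\label{lem:est}
The variables in Lemma \ref{lem:fixed} have the following properties.
\begin{enumerate}[(a)]
\item Conditionally on $V$, we have $Z\le_{\rm st}W$.
\item For $0\le s\le c$, we have $\p(W\ge s)\ge\big(1+\p(Z\ge s)\big)/2$.
\item For $s\ge c$ and $0\le y\le G(s)$, we have $\E[\min\{y,G(s+Z)\}]\ge y\,(2G(s)-y)/3$. In particular, $\p(W>s)\ge G(s)^2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rescaling, assume $c=1$. Since $k$ is decreasing, the law of $Z$ is a mixture of uniform laws on intervals $[0,a]$ with $0<a\le1$. In particular, $Z\le_{\rm st}U\le_{\rm st}1-Z$ for $U$ uniform on $[0,1]$. As $W\ge1-Z$ and $Z$ is independent of $V$, this proves (a).

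Put $m=\p(W\le1)$ and $\lambda=\varphi(1)$. We first show that
\begin{equation}\label{eq:key}
m\le1/2\qquad\mbox{and}\qquad\lambda\le3/2 .
\end{equation}
On $(0,1)$ we have $k+w=\varphi\ge\lambda$, and integration gives $\lambda\le1+m$. Let $\psi(y)=1-3y/2$ for $0\le y\le2/3$, and $\psi(y)=0$ for all other real $y$. Then $\int\psi=1/3$. We claim that
\begin{equation}\label{eq:psi}
\p(Z\ge y)\le\psi(y)+\E[\psi(y-Z)],\qquad y\ge0 .
\end{equation}
It suffices to take $Z$ uniform on $[0,a]$ and $y<a\le1$. Then \eqref{eq:psi} reads $a-y\le a\psi(y)+\int_0^y\psi$. For $y\le2/3$ this follows from $3a/2\le2-3y/4$, and for $y>2/3$ it follows from $a-y\le1/3$. Now apply \eqref{eq:psi} with $y=V-1$. Since $v+w=\varphi\le\lambda$ on $(1,\infty)$,
$$m=\p(Z\ge V-1)\le\E[\psi(V-1)]+\E[\psi(W-1)]=\int_1^\infty\psi(s-1)\varphi(s)\,\d s\le\frac\lambda3\le\frac{1+m}3 .$$
This proves \eqref{eq:key}.

By \eqref{eq:w} and \eqref{eq:key}, $\p(W<s)\le ms\le s/2$ for $s\in[0,1]$. Together with $\p(Z\ge s)\le1-s$, this gives (b).

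Finally, $v\le\lambda\le3/2$ implies $G(s+Z)\ge G(s)-3Z/2$. Using $Z\le_{\rm st}U$,
$$\E[\min\{y,G(s+Z)\}]\ge\int_0^y\p\Big(G(s)-\frac32U>x\Big)\d x=\int_0^y\frac23\big(G(s)-x\big)\,\d x=\frac{y(2G(s)-y)}3 .$$
The last claim in (c) is the case $y=G(s)$, since $\p(W>s)=\E[G(s+Z)]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:triple}]
Call the vector $\mathbf X$. It is exchangeable, has sum zero, and has the same law as $-\mathbf X$. Its marginals are as stated by Lemma \ref{lem:fixed}(ii). It remains to prove NA.

\emph{Reduction.} Of two disjoint non-empty subsets of $[3]$, one is a singleton. By exchangeability and the layer cake formula, it suffices to show that
\begin{equation}\label{eq:goal0}
\p\big(X_3>t,\ (X_1,X_2)\in D\big)\ge\p(X_3>t)\,\p\big((X_1,X_2)\in D\big)
\end{equation}
for all $t\in\R$ and all lower sets $D\subseteq\R^2$. We may assume $t\ge0$, because \eqref{eq:goal0} for $(t,D)$ is equivalent to \eqref{eq:goal0} for $(-t,-D^c)$. We may assume that $D$ is invariant under exchanging the two coordinates, because $\id_D+\id_{D'}=\id_{D\cup D'}+\id_{D\cap D'}$, where $D'$ is the mirror image of $D$. We may also assume that $D$ is closed, because $(X_1,X_2)$ has a density and the boundary of a lower set has zero area.

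There are six equally likely choices for $X_3$. For each of them, we name the event that the other two components form a point of $D$:
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$X_3$&$V$&$Z$&$W$&$-V$&$-Z$&$-W$\\
other two&$(-Z,-W)$&$(-V,W)$&$(-V,Z)$&$(Z,W)$&$(-W,V)$&$(-Z,V)$\\
event&$A_V$&$A_Z$&$A_W$&$B_V$&$B_Z$&$B_W$\\
\bottomrule
\end{tabular}
\end{center}
Denote the probabilities of these events by $a_V,a_Z,a_W,b_V,b_Z,b_W$, and their sum by $\Sigma$. Put
$$p=\p(V>t),\qquad q=\p(Z>t),\qquad r=\p(W>t),\qquad\tau=\p(X_3>t)=\frac{p+q+r}6 .$$
Then \eqref{eq:goal0} is the inequality $J\ge\tau\Sigma$, where
$$J=\p(A_V,\,V>t)+\p(A_Z,\,Z>t)+\p(A_W,\,W>t).$$

We record three facts. First, $0\le Z,W\le V$ implies that each of $B_V,B_Z,B_W$ is contained in each of $A_V,A_Z,A_W$. Second, Lemma \ref{lem:est}(a) gives $q\le r\le p$ and $a_Z\le a_W$. Third,
\begin{equation}\label{eq:harris}
\p(A_V,\,V>t)\ge pa_V,\qquad\p(A_Z,\,Z>t)\ge qa_Z,\qquad\p(A_W,\,W>t)\ge ra_W .
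\end{equation}
Indeed, $A_V$ is increasing in $V$ for fixed $Z$, and $A_Z$ is increasing in $Z$ for fixed $V$. Both $A_W$ and $\{W>t\}$ are increasing in $(V,-Z)$. So \eqref{eq:harris} follows from independence of $V$ and $Z$ and the Chebyshev--Harris inequality.

\emph{Case 1: $(0,0)\in D$.} Here $a_V=1$. Write $x=1-a_Z$ and $y=1-a_W$, so that $x\ge y\ge0$. We have $J\ge6\tau-qx-ry$ and $\Sigma\le1+4a_Z+a_W=6-4x-y$. Hence
$$J-\tau\Sigma\ge(4\tau-q)(x-y)+(5\tau-q-r)y\ge0,$$
since $6\tau\ge3q$ and $6\tau\ge3(q+r)/2$.

In the remaining cases $(0,0)\notin D$, and so $b_V=0$.

\emph{Case 2: $(0,0)\notin D$ and $t<c$.} Here $p=1$, and $r\ge1/2$ by Lemma \ref{lem:est}(b). Thus $r\ge\tau$ and $q+r-2\tau=(2q+2r-1)/3\ge0$. With $b=\min\{a_V,a_Z\}$ we get
\begin{align*}
J-\tau\Sigma&\ge(1-\tau)a_V+(q-\tau)a_Z+(r-\tau)a_W-2\tau b\\
&\ge(1-\tau)a_V+(q+r-2\tau)a_Z-2\tau b\ \ge\ (1+q+r-5\tau)b=\tau b\ge0 .
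\end{align*}

\emph{Case 3: $(0,0)\notin D$ and $t\ge c$.} Here $q=0$, and we may assume $p>0$. Put $\rho=r/p\in[0,1]$, so that $\tau=p(1+\rho)/6\le p/3$. If $\rho\ge1/2$, then also $2\tau\le r$, and
$$\tau\Sigma\le\tau(3a_V+2a_W)\le pa_V+ra_W\le J .$$
Assume from now on that $\rho<1/2$. Let $u=\inf\{s\ge0:(-s,0)\in D\}\in(0,\infty]$, and define
$$p'=\p(V\ge u),\qquad q'=\p(Z\ge u),\qquad r'=\p(W\ge u),$$
$$J_1=\p(W\ge u,\,V>t),\qquad J_2=\p(V\ge u,\,W>t).$$
Conditioning on $Z$ gives $J_1\ge pr'$, and Lemma \ref{lem:est}(a) gives $q'\le r'$. By the definition of $u$,
$$\{W\ge u\}\subseteq A_V,\qquad A_W\subseteq\{V\ge u\},\qquad B_Z\subseteq\{W\ge u\},\qquad B_W\subseteq\{Z\ge u\}.$$
Write $a_W=\theta p'$ with $\theta\in[0,1]$. Then $\Sigma\le a_V+2\theta p'+r'+q'$.

We bound the two non-zero terms of $J$. By \eqref{eq:harris},
$$\p(A_V,\,V>t)-\tau a_V\ge\Big(1-\frac\tau p\Big)\p(A_V,\,V>t)\ge\Big(1-\frac\tau p\Big)J_1 .$$
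Given $Z=z$, the events $A_W$, $\{W>t\}$ and $\{V\ge u\}$ are upper tail events of $V$. Their conditional probabilities are $\xi(z)\le p'$, $G(t+z)$ and $p'$, where $\xi$ is decreasing and $\E[\xi(Z)]=\theta p'$. If $p'>0$, Chebyshev's inequality for two decreasing functions of $Z$ gives
$$\p(A_W,\,W>t)=\E[\min\{\xi(Z),G(t+Z)\}]\ge\E\Big[\frac{\xi(Z)}{p'}\min\{p',G(t+Z)\}\Big]\ge\theta J_2 .$$
If $p'=0$, the resulting bound is trivial. Altogether,
\begin{equation}\label{eq:theta}
J-\tau\Sigma\ge\Big(1-\frac\tau p\Big)J_1-\tau(r'+q')+\theta\,(J_2-2\tau p').
\end{equation}
The right-hand side is affine in $\theta$. At $\theta=0$ it is at least $(p-3\tau)r'\ge0$. At $\theta=1$ we use $\tau r'\le(\tau/p)J_1$, and it remains to prove that
\begin{equation}\label{eq:final}
\frac{2-\rho}3\,J_1+J_2\ge\frac{p(1+\rho)}6\,(2p'+q').
\end{equation}
We distinguish three positions of $u$.

\emph{(3a) $u<c$.} Then $p'=1$ and $J_2=\rho p$. By Lemma \ref{lem:est}(b), $J_1\ge pr'\ge p(1+q')/2$. So the left-hand side of \eqref{eq:final} exceeds the right-hand side by at least
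$$\frac p6\big(3\rho+(1-2\rho)q'\big)\ge0 .$$

\emph{(3b) $c\le u<t$.} Then $q'=0$, $p\le p'\le1$ and $J_2=\rho p$. Lemma \ref{lem:est}(c) gives $p\le3\rho$ and
$$J_1=\E[\min\{p,G(u+Z)\}]\ge\frac{p(2p'-p)}3 .$$
So the left-hand side of \eqref{eq:final} exceeds the right-hand side by at least
$$\frac p9\big((1-5\rho)p'+9\rho-(2-\rho)p\big)\ge\frac p9\,(p+4\rho-2p)\ge0 .$$

\emph{(3c) $u\ge t$.} Then $q'=0$ and $p'\le p$. Lemma \ref{lem:est}(c) gives $J_1=r'\ge p'^2/3$ and
$$J_2=\E[\min\{p',G(t+Z)\}]\ge\frac{p'(2p-p')}3 .$$
Since $\rho<1/2$, the left-hand side of \eqref{eq:final} is at least $2pp'/3-p'^2/6\ge pp'/2$, and the right-hand side is at most $pp'/2$.

This proves \eqref{eq:final}, and hence \eqref{eq:goal0}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sym}]
Let $X_i=Y_{\pi(i)}$ for a uniformly random permutation $\pi$, and define $K_i$ by $\pi(i)\in I_{K_i}$. The vector $\mathbf K$ is NA by (F1). By invariance within groups, the conditional law of $\mathbf X$ given $\mathbf K$ is that of a fixed rearrangement of $\mathbf Y$, so it is NA too.

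Let $f$ be bounded and increasing on $\R^A$. Then $\E[f(\mathbf X_A)\mid\mathbf K]=\bar f(\mathbf K_A)$, where $\bar f(\kappa)=\E[f((Y_{\iota(i)})_{i\in A})]$ for any injection $\iota$ with $\iota(i)\in I_{\kappa_i}$. Suppose that $\kappa\le\kappa'$ are two possible values of $\mathbf K_A$. Choose corresponding injections $\iota,\iota'$ that agree wherever $\kappa_i=\kappa_i'$. Then $Y_{\iota(i)}\le Y_{\iota'(i)}$ a.s.\ for all $i\in A$, and so $\bar f(\kappa)\le\bar f(\kappa')$. Thus $\bar f$ is increasing on the finite support of $\mathbf K_A$, and it extends to a bounded increasing function on $\R^A$. Define $\bar g$ in the same way for a function $g$ on $\R^B$, with $B$ disjoint from $A$. Then
$$\cov(f(\mathbf X_A),g(\mathbf X_B))=\E\big[\cov(f(\mathbf X_A),g(\mathbf X_B)\mid\mathbf K)\big]+\cov(\bar f(\mathbf K_A),\bar g(\mathbf K_B))\le0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
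We may assume that $F$ is the law of $RU$, with $R$ and $U$ as in Section \ref{sec:notions}.

First let $n=3$. Replace $R$ by $R_j=\min\{\max\{R,1/j\},j\}$. The law of $R_jU$ has a bounded density with bounded support, so Lemma \ref{lem:fixed} and Proposition \ref{prop:triple} give an exchangeable NA triple with this marginal and sum zero. These triples are tight. By (F4), any weak limit point is an exchangeable NA joint mix with marginal $F$ and sum zero.

For general $n$, let $\ell=n/2$ if $n$ is even and $\ell=(n-3)/2$ if $n$ is odd. Take independent $U_1,\dots,U_\ell$ with $U_i$ uniform on $((i-1)/n,i/n)$, and set
$$Y_i=F^{-1}(U_i),\qquad Y_{n+1-i}=-Y_i,\qquad i\in[\ell].$$
If $n$ is odd, let $F_0$ be the law of $F^{-1}(U_0)$, where $U_0$ is uniform on $(\ell/n,1-\ell/n)$. Then $F_0$ is symmetric unimodal. Let $(Y_{\ell+1},Y_{\ell+2},Y_{\ell+3})$ be an exchangeable NA triple with marginal $F_0$ and sum zero, independent of $U_1,\dots,U_\ell$.

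The vector $\mathbf Y$ has sum zero, it is NA by (F1) and (F2), and the average of its marginals is $F$. It satisfies the assumptions of Lemma \ref{lem:sym}, with the middle triple as one group and all other groups singletons. A uniformly random permutation of $\mathbf Y$ is the required vector.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) holds because a joint mix of dimension two with identical marginals forces symmetry. For (b), such a marginal is an affine image of the first coordinate of a spherical vector in $\R^3$. That coordinate has the form $RU$, since a coordinate of a uniform point on the unit sphere in $\R^3$ is uniform on $[-1,1]$. For (c), assume that $F$ is non-degenerate. An exchangeable joint mix has all pairwise correlations equal to $-1/(n-1)$, and every joint mix with these correlations is a minimizer by \citet[Theorem 4]{KLW24}.
\end{proof}

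\subsection{Proofs for Section \ref{sec:hetero}}

\begin{proof}[Proof of Proposition \ref{prop:id}]
Center the marginals at $0$. Let $\mathbf x\in[0,\infty)^n$ satisfy $x_i\le\sum_{j\ne i}x_j$ for all $i$. Place consecutive arcs of lengths $x_1,\dots,x_n$ around a circle of circumference $\sum_ix_i$. Let $c_{ij}(\mathbf x)$ be the length of the set of points in arc $i$ whose antipodes lie in arc $j$. The functions $c_{ij}$ are continuous and non-negative, with $c_{ij}=c_{ji}$, $c_{ii}=0$ and $\sum_jc_{ij}(\mathbf x)=x_i$.

Let $\Pi=\sum_i\Pi_i$, and choose even densities $\pi_i=\d\Pi_i/\d\Pi$. They satisfy $\pi_i\le\sum_{j\ne i}\pi_j$, $\Pi$-a.e. For $i<j$, take independent symmetric infinitely divisible variables $Y_{ij}$ with Gaussian variance $c_{ij}(s_1^2,\dots,s_n^2)$ and L\'evy measure $c_{ij}(\pi_1,\dots,\pi_n)\,\d\Pi$. Put $Y_{ji}=-Y_{ij}$ and $X_i=\sum_{j\ne i}Y_{ij}$. Then $X_i\sim F_i$ and $\sum_iX_i=0$, and $\mathbf X$ is NA by (F1) and (F2).
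\end{proof}

\begin{proof}[Proof of Theorem \ref{th:t}]
We may assume that all $\mu_i$ are $0$ and that $\sigma_n$ is the largest scale. The implication (i)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(iii). In both families, $\p(T>x)\sim Cx^{-\alpha}$ as $x\to\infty$, for some $C>0$. Let $\mathbf X$ be an NOD joint mix with sum $s$, and fix $\epsilon\in(0,1)$. If $n-1$ numbers have a sum above $x>0$, then either one of them exceeds $(1-\epsilon)x$ or two of them exceed $\epsilon x/n$. Apply this to $-X_1,\dots,-X_{n-1}$, whose sum is $X_n-s$. By NOD, the second alternative has probability $O(x^{-2\alpha})$. Hence
$$\p(X_n>s+x)\le\sum_{i<n}\p\big(-X_i>(1-\epsilon)x\big)+O(x^{-2\alpha}).$$
Multiply by $x^\alpha$, let $x\to\infty$, and then let $\epsilon\to0$. This gives $\sigma_n^\alpha\le\sum_{i<n}\sigma_i^\alpha$, which is (iii).

(iii)$\Rightarrow$(i). In the stable case, the L\'evy measure of $\sigma T$ is $\sigma^\alpha$ times that of $T$, and Proposition \ref{prop:id} applies.

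In the $t$ case, put $\nu=\alpha/2\ge1/2$ and rescale $T$ so that its characteristic function $\chi(t)$ is a constant multiple of $|t|^\nu K_\nu(|t|)$. Here $K_\nu$, $J_\nu$ and $Y_\nu$ are the usual Bessel functions, and we write $M_\nu=J_\nu^2+Y_\nu^2$. The identity of \cite{G76} states that, for $t>0$,
$$-\frac{\chi'(t)}{\chi(t)}=\frac{K_{\nu-1}(t)}{K_\nu(t)}=\frac4{\pi^2}\int_0^\infty\frac t{t^2+y^2}\,\frac{\d y}{yM_\nu(y)} .$$
Integrate in $t$ and use $\log(1+t^2/y^2)=\int_\R(1-\cos tx)e^{-y|x|}|x|^{-1}\d x$. This shows that $\sigma T$ has no Gaussian part, and that its L\'evy density at $x>0$ is
\begin{equation}\label{eq:levy}
L_\sigma(x)=\frac2{\pi^2x}\int_0^\infty\frac{e^{-xy/\sigma}}{yM_\nu(y)}\,\d y=\frac{2\sigma^\alpha}{\pi^2x^{1+\alpha}}\int_0^\infty\frac{e^{-s}s^{\alpha-1}}{\Theta(\sigma s/x)}\,\d s,\qquad\Theta(y)=y^{2\nu}M_\nu(y).
\end{equation}

We claim that $\Theta$ is increasing. Let $P=J_\nu J_{\nu-1}+Y_\nu Y_{\nu-1}$. For $\mathcal C\in\{J,Y\}$ we have $(y^\nu\mathcal C_\nu)'=y^\nu\mathcal C_{\nu-1}$ and $(y^{1-\nu}\mathcal C_{\nu-1})'=-y^{1-\nu}\mathcal C_\nu$. Therefore
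$$\Theta'=2y^{2\nu}P,\qquad(yP)'=y\,(M_{\nu-1}-M_\nu).$$
Nicholson's formula \citep[Section 13.73]{W44} is
$$M_\nu(y)=\frac8{\pi^2}\int_0^\infty K_0(2y\sinh t)\cosh(2\nu t)\,\d t,$$
and it gives $M_{\nu-1}\le M_\nu$, because $|\nu-1|\le\nu$. So $yP$ is decreasing. By the standard expansions of $J$ and $Y$ for large argument, $yP\to0$ as $y\to\infty$. Hence $P\ge0$, and the claim follows.

By the first expression in \eqref{eq:levy}, $L_\sigma(x)$ is increasing in $\sigma$. By the second, $\sigma^{-\alpha}L_\sigma(x)$ is decreasing in $\sigma$. Thus $L_{\sigma_i}\le L_{\sigma_n}$ for $i<n$, and by (iii),
$$\sum_{i<n}L_{\sigma_i}\ge\sum_{i<n}\Big(\frac{\sigma_i}{\sigma_n}\Big)^\alpha L_{\sigma_n}\ge L_{\sigma_n} .$$
Proposition \ref{prop:id} now gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curv}]
Center the marginals. We may assume that the inequalities in \eqref{eq:curv} are strict. Indeed, adding an $(n+1)$th marginal $\mathrm N(0,\epsilon^2)$ with small $\epsilon>0$ makes them strict, and we can then let $\epsilon\to0$ and use tightness and (F4).

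Put $A_i=\sum_{j\ne i}a_j^2$ and $\kappa_i=b_i^{-2}-A_i^{-1}>0$. Let $\mathcal K$ be the set of $\mathbf u\in L^\infty(\R)^n$ with $\kappa_i\le u_i\le a_i^{-2}$ for all $i$. It is convex, and compact and metrizable in the weak* topology. For $\mathbf u\in\mathcal K$, choose functions $U_i$ with $U_i''=u_i$. Let $Q_{\mathbf u}$ be the probability measure on $\mathcal H=\{\mathbf x:\sum_ix_i=0\}$ with density proportional to $\exp(-\sum_iU_i(x_i))$. We choose the linear parts of the $U_i$ so that $Q_{\mathbf u}$ has mean zero. This determines $Q_{\mathbf u}$, because the logarithm of the normalizing constant is a strictly convex and coercive function of the linear term on $\mathcal H$.

The $i$th marginal density of $Q_{\mathbf u}$ is proportional to $e^{-U_i-H_i}$, where
$$e^{-H_i(x)}=\int_{\{\sum_{j\ne i}y_j=0\}}\exp\Big(-\sum_{j\ne i}U_j\big(y_j-xa_j^2/A_i\big)\Big)\,\d\mathbf y .$$
The function $H_i$ is convex by \cite{P73}. For fixed $\mathbf y$, the sum in the exponent has second derivative in $x$ at most $\sum_{j\ne i}a_j^2/A_i^2=1/A_i$. So the integrand times $e^{x^2/(2A_i)}$ is log-convex in $x$, and by H\"older's inequality the same holds for the integral. Hence $0\le H_i''\le1/A_i$, and
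$$\mathbf u\mapsto(\Phi_i''-H_i'')_{i\in[n]}$$
maps $\mathcal K$ into itself.

This map is weak* continuous. To see this, normalize by $U_i(0)=U_i'(0)=0$ before adding the linear term. Weak* convergence of $\mathbf u$ gives pointwise convergence of these functions, with common quadratic upper and lower bounds. By dominated convergence, the normalizing constants converge locally uniformly as functions of the linear term, and so the chosen linear terms converge. Then the $H_i$ converge locally uniformly, and their uniformly bounded second derivatives converge weak*.

By the Schauder--Tychonoff theorem there is a fixed point, at which $(U_i+H_i)''=\Phi_i''$. The $i$th marginal of $Q_{\mathbf u}$ is then an exponential tilt of $F_i$ with the same mean, so it equals $F_i$. Finally, $Q_{\mathbf u}$ is the law of independent variables with log-concave densities proportional to $e^{-U_i}$, conditioned on having sum zero. These conditional laws depend continuously on the value of the sum, so $Q_{\mathbf u}$ is NA by (F3) and (F4).
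\end{proof}

\begin{proof}[Proof of Theorem \ref{th:horn}]
(ii)$\Rightarrow$(i). Let $P(\mathbf z)=\det(\sum_iz_iA_i)$. The matrices $A_i$ are positive semi-definite, so $P$ has non-negative coefficients by the Cauchy--Binet formula. It is homogeneous of degree $d$ and $P(\mathbf 1)=1$, so it is the generating function of a joint mix. If all $z_i$ have positive imaginary part, then $\sum_i(\operatorname{Im}z_i)A_i$ is positive definite, and so $P(\mathbf z)\ne0$. The $i$th marginal has generating function $\det(I+(z-1)A_i)=\prod_k(1-\lambda_{ik}+\lambda_{ik}z)$, so it is $F_i$.

(i)$\Rightarrow$(ii). Let $P$ be the generating function of a strongly Rayleigh joint mix with marginals $F_i$. It is homogeneous of degree $d$. For $\mathbf x\in\R^n$, the polynomial $t\mapsto P(t\mathbf 1-\mathbf x)$ is monic, has real coefficients and has no root in the upper half-plane. So it has $d$ real roots $\lambda_1(\mathbf x),\dots,\lambda_d(\mathbf x)$. Let $\mathbf e_i$ be the $i$th unit vector and put $\lambda_{ik}=\lambda_k(\mathbf e_i)$. By homogeneity, the generating function of $F_i$ is
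$$P(\mathbf 1+(z-1)\mathbf e_i)=\prod_{k=1}^d(1-\lambda_{ik}+\lambda_{ik}z).$$
It has no positive root, and hence $\lambda_{ik}\in[0,1]$.

We use the following theorem \citep{HV07,LPR05}. If $Q(t,r,s)$ is a real homogeneous polynomial of degree $d$, $Q(1,0,0)=1$, and $Q(\cdot,r,s)$ has only real roots for all real $r,s$, then $Q(t,r,s)=\det(tI-rB-sC)$ for some real symmetric $d\times d$ matrices $B$ and $C$. Apply it to $Q(t,r,s)=P(t\mathbf 1-r\mathbf x-s\mathbf y)$. It shows that the roots attached to $\mathbf x$, $\mathbf y$ and $\mathbf x+\mathbf y$ are the eigenvalues of $B$, $C$ and $B+C$.

We now choose the $A_i$ successively, so that the eigenvalues of $A_1+\dots+A_i$ are the roots attached to $\mathbf e_1+\dots+\mathbf e_i$. Take $A_1$ diagonal with entries $\lambda_{1k}$. At step $i\ge2$, take $\mathbf x=\mathbf e_1+\dots+\mathbf e_{i-1}$ and $\mathbf y=\mathbf e_i$. Conjugate $B$ and $C$ by one orthogonal matrix so that $B=A_1+\dots+A_{i-1}$, and set $A_i=C$. All roots attached to $\mathbf 1$ equal $1$, and therefore $A_1+\dots+A_n=I$.
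\end{proof}

\end{document}
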